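\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\mbt}{\mathbf t}
\DeclareMathOperator{\dist}{dist}

\title[Admissible measures for restriction to curves]{Restriction estimates for space curves:\\ a characterization of the admissible measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the Borel measures $\mu$ on $\R^d$ for which the adjoint restriction operator of a weighted curve maps $L^p$ to $L^q(d\mu)$, when $q>\max(p,2d,dp')$. The operator norm is comparable to the lower bound given by the Knapp example. This holds for smooth curves of finite type and, uniformly in parameters, for all curves and weights definable in an o-minimal structure. As consequences, the estimates of Ham and Lee for $\alpha$-dimensional measures hold on the critical line, and Stovall's uniform theorem for polynomial curves extends to such measures.
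\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be an interval, let $\gamma:I\to\R^d$, $d\ge2$, be continuous, and let $d\nu=w\,dt$ with $w\ge0$ locally integrable. The adjoint of Fourier restriction to $\gamma$ is
\[
Ef(x)=\int_I e^{ix\cdot\gamma(t)}f(t)\,d\nu(t).
\]
Given a positive Borel measure $\mu$ on $\R^d$, we write $\|E\|$ for the best constant in
\begin{equation}\label{ext}
\|Ef\|_{L^q(d\mu)}\le C\|f\|_{L^p(d\nu)}.
\end{equation}
For a compact interval $J\subset I$, let $K_J$ be the convex hull of the chords $\gamma(t)-\gamma(s)$, $s,t\in J$. Its polar
\[
T_J=\{x:|x\cdot(\gamma(t)-\gamma(s))|\le1\text{ for all }s,t\in J\}
\]
is the \emph{Knapp box} of $J$. The Knapp example (Appendix A) shows that $\|E\|\ge\cK/2$, where
\[
\cK=\sup_{J\subset I,\ y\in\R^d}\ \nu(J)^{1/p'}\mu(y+T_J)^{1/q}.
\]
The subject of this paper is the reverse inequality.

\subsection*{\it Earlier results}
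Set $\tau=\det(\gamma',\dots,\gamma^{(d)})$ and $D=d(d+1)/2$. Suppose first that $\mu$ is Lebesgue measure. For a compact curve with $\tau\ne0$ and $w=1$, \eqref{ext} holds when $D/q+1/p\le1$ and $q>D+1$, by Zygmund \cite{Z} and Drury \cite{Dr}. Bak, Oberlin and Seeger \cite{BOS1} proved the weak type bound at $p=q=D+1$ for $d\ge3$. Degenerate curves, often with the affine weight $|\tau|^{1/D}$, were treated in \cite{Sj,Ch,DM,BOS2,BOS3,DeW,DeM}, and Stovall \cite{St} obtained uniform bounds for polynomial curves in the full range. The sufficiency of the Knapp condition for $p<q$ was proved in \cite[Theorem 1.2]{BOS2} for $w=1$ and curves $(t,\dots,t^{d-1},\phi(t))$ with monotone derivatives. See also Oberlin \cite{Ob}.

Ham and Lee \cite{HL} considered measures satisfying
\begin{equation}\label{ball}
\mu(B(x,r))\le r^\alpha,\qquad x\in\R^d,\ r>0,
\end{equation}
where $0<\alpha\le d$. Put
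\[
c_i=\min\{1,(\alpha-d+i)_+\},\qquad \beta(\alpha)=\sum_{i=1}^d ic_i .
\]
For curves of finite type and $w=|\tau|^{1/\beta(\alpha)}$ they proved \eqref{ext} when $q\ge2d$, $q\ge dp'$, $q>\beta(\alpha)+1$ and $\beta(\alpha)/q+1/p<1$. (Their formulation with a parameter $\lambda$ follows by dilating $\mu$.) They showed that it can fail when $\beta(\alpha)/q+1/p>1$. The critical line was left open, and they expected the estimate to fail there for general measures.

For arbitrary $\mu$ and $p=q=2$ the question is closely related to the Mizohata--Takeuchi conjecture, which was disproved by Cairo \cite{Ca}. Estimates with a loss depending on the size of the support of $\mu$ were obtained by Carbery, Li, Pang and Yung \cite{CLPY} for space curves, and by Wu \cite{Wu} for plane curves and $q\ge18/5$.

\subsection*{\it Arbitrary measures}
A smooth curve is of \emph{finite type} if its derivatives of positive order span $\R^d$ at every point. A family of pairs $(\gamma_z,w_z)$ is \emph{definable} if $\gamma_z(t)$ and $w_z(t)$ are definable functions of $(z,t)$ in a fixed o-minimal expansion of the real field \cite{vdD,vdDM}. This covers any family given by a fixed formula built from polynomials, real powers, $\exp$, $\log$ and restricted analytic functions. In particular it covers flat curves such as $(t,t^2,e^{-1/t})$, and the interval $I$ may be unbounded.

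\begin{theorem}\label{main}
Let $1<p<q<\infty$ satisfy $q>2d$ and $q>dp'$. Suppose that either
\begin{enumerate}
\item[(a)] $I$ is compact, $\gamma$ is smooth and of finite type, and $w=|\tau|^a$ with $a\ge0$; or
\item[(b)] $(\gamma,w)$ is a member of a definable family.
\end{enumerate}
Then for every positive Borel measure $\mu$,
\[
\tfrac12\,\cK\le\|E\|\le C\,\cK .
\]
The constant depends on $p,q,\gamma,a$ in case {\rm(a)}, and only on $p,q$ and the family in case {\rm(b)}.
\end{theorem}

If $q/p'\ge2d-1$, the only condition on the exponents is $p<q$, and this cannot be removed (Appendix A). For Lebesgue measure and $\nu\ne0$, the condition $\cK<\infty$ forces $q/p'\ge D\ge2d-1$. In that case the theorem therefore settles \eqref{ext} for all $1<p<q<\infty$ and all definable curves and weights. For general $\mu$ we do not know how far the conditions $q>2d$ and $q>dp'$ can be relaxed, and our argument does not reach the cases of equality.

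\subsection*{\it Measures of dimension $\alpha$}
Contrary to the expectation in \cite{HL}, the estimates hold on the critical line.

\begin{theorem}\label{line}
Let $\gamma$ be a smooth curve of finite type on a compact interval. Let $1<\alpha\le d$ and $w=|\tau|^{1/\beta(\alpha)}$, and let $\mu$ satisfy \eqref{ball}. Then \eqref{ext} holds, with $C$ independent of $\mu$, whenever
\begin{equation}\label{range}
\beta(\alpha)/q+1/p=1,\qquad \max(\beta(\alpha)+1,2d)<q<\infty.
\end{equation}
If $\tau$ does not vanish and $\alpha>2$, then $E$ is also of restricted weak type at $p=q=\beta(\alpha)+1$.
\end{theorem}

\subsection*{\it Polynomial curves}
There is also a uniform estimate on the whole real line. Write $d-\alpha=j+\vartheta$ with $j$ an integer and $0\le\vartheta<1$. Let $\omega_0=1$ and $\omega_k=|\gamma'\wedge\dots\wedge\gamma^{(k)}|$, and set
\[
w_\alpha=\big(\omega_d\,\omega_j^{\vartheta-1}\,\omega_{j+1}^{-\vartheta}\big)^{1/\beta(\alpha)},
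\]
with $w_\alpha=0$ where $\tau=0$. This weight is locally bounded, and it dominates a multiple of $|\tau|^{1/\beta(\alpha)}$ on compact intervals. The measure $w_\alpha dt$ does not depend on the parametrization, and for $\alpha=d$ it is affine arclength.

\begin{theorem}\label{poly}
Let $\gamma:\R\to\R^d$ be a polynomial of degree at most $n$. Let $1<\alpha\le d$ and $w=w_\alpha$, and let $\mu$ satisfy \eqref{ball}. Then \eqref{ext} holds in the range \eqref{range}, with $C$ depending only on $d,n,\alpha,q$.
\end{theorem}

When $\mu$ is Lebesgue measure this is the theorem of \cite{St}.

Like \cite{HL}, we use the decomposition of Bourgain and Guth \cite{BG} and a $d$-linear estimate which comes from Plancherel's theorem. Each step of that decomposition loses a constant, and this is why a strict inequality is needed in \cite{HL}. Instead of inducting on scales, we keep the whole tree of intervals which the decomposition produces at a point $x$. This tree has small dimension. So if $Ef(x)$ is large although every multilinear term is small, then $x$ lies in Knapp boxes of many widely separated intervals. Such an intersection is small for \emph{every} measure with $\cK<\infty$, and this gain pays for the loss.

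Section 2 carries out this argument under two hypotheses on $(\gamma,w)$. They are verified for definable curves in Section 3 and for curves of finite type in Section 4. Theorems \ref{line} and \ref{poly} are proved in Section 5.

\section{Proof of Theorem \ref{main}; the main argument}

In this section $I$ is compact, $\gamma\in C^1(I)$, and $w$ is continuous and positive. Distances in $I$ are measured with $\nu$. Given an integer $H$, the \emph{children} of an interval are the $H$ closed subintervals of equal $\nu$-measure into which it divides. The \emph{$H$-adic intervals} are $I$ and its descendants.

\begin{defn}
The pair $(\gamma,w)$ is \emph{regular}, with constants $N\ge2$ and $(C_H)_{H>N}$, if the following hold.
\begin{enumerate}
\item[(R1)] For each $z\in\R^d$ the set $\{t:|z\cdot\gamma'(t)|\le w(t)\}$ has at most $N$ connected components.
\item[(R2)] Let $H>N$, and let $\cJ$ consist of $N$ children of an interval $Q\subset I$. For $f\in L^2(d\nu)$ and $\theta>0$, the set
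\[
\{x:|E(f\chi_J)(x)|\ge\theta\text{ for all }J\in\cJ\}
\]
is covered by at most $C_H\theta^{-2d}\nu(Q)^d\|f\|_{L^2(Q,d\nu)}^{2d}$ translates of the boxes $T_J$, $J\in\cJ$.
\end{enumerate}
\end{defn}

Both conditions are unchanged when $w$ is multiplied by a positive constant.

\begin{proposition}\label{reg}
Let $p,q$ be as in Theorem \ref{main} and let $(\gamma,w)$ be regular. Then $\|E\|\le C\cK$, where $C$ depends only on $d,p,q$ and the constants of regularity.
\end{proposition}

Put $\beta=q/p'$. The assumptions on the exponents become
\begin{equation}\label{exps}
\beta>d,\qquad q>\max(2d,\beta+1).
\end{equation}
Normalizing $\mu$, we may assume that
\begin{equation}\label{knapp}
\mu(y+T_J)\le\nu(J)^{-\beta}\quad\text{for all $J$ and $y$}.
\end{equation}
We shall prove that
\begin{equation}\label{rwt}
\mu\{|Ef|>\lambda\}\lesssim\lambda^{-q}\nu(\Omega)^{q-\beta}\quad\text{whenever }|f|\le\chi_\Omega .
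\end{equation}
This is enough. Indeed $q-\beta=q/p$, condition \eqref{knapp} does not involve $q$, and \eqref{exps} allows an open range of $q$. Hence the Marcinkiewicz theorem \cite[Ch.~V, Theorem 3.15]{SW} gives $E:L^{p,q}\to L^q$, and $L^p\subset L^{p,q}$ because $p<q$.

Replacing $w$ by $w/\lambda$ and $\mu$ by $\lambda^\beta\mu$, we may take $\lambda=1$. We may also assume that $m:=\nu(\Omega)>1$, since otherwise the set in \eqref{rwt} is empty.

\subsection*{\it Intersections of Knapp boxes}

\begin{lemma}\label{inter}
Let $0<r\le L$. Let $J_0,\dots,J_N$ be intervals with $\nu(J_i)\ge r$ and mutual distances at least $L$. Then for any $y_0,\dots,y_N$,
\[
\mu\Big(\bigcap_{i=0}^N(y_i+T_{J_i})\Big)\lesssim(L/r)^dL^{-\beta}.
\]
\end{lemma}

\begin{proof}
Number the intervals from left to right, and fix an interval $G_i$ between $J_{i-1}$ and $J_i$ with $\nu(G_i)=L$. Let $z$ be the difference of two points of the intersection, so that $z\in2T_{J_i}$ for every $i$. By Cauchy's mean value theorem, each $J_i$ contains a point of the set
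\[
\{t:|z\cdot\gamma'(t)|\le2w(t)/r\}.
\]
By (R1), two consecutive ones among these $N+1$ points lie in the same component. So the set contains some $G_i$, and therefore $z\in(2L/r)T_{G_i}$.

Thus the intersection lies in a translate of $\bigcup_i(2L/r)T_{G_i}$. Each $T_{G_i}$ is convex and symmetric, so this union is covered by $O((L/r)^d)$ translates of the boxes $T_{G_i}$. Now apply \eqref{knapp}.
\end{proof}

\subsection*{\it Multilinear decomposition}
Let $H>N$. For an $H$-adic interval $Q$, let $\theta_Q(x)$ be the $N$-th largest of the numbers $|E(f\chi_J)(x)|$, where $J$ runs over the children of $Q$.

\begin{lemma}\label{tree}
For each $x$ there is a collection $\cT(x)$ of $H$-adic intervals such that
\[
|Ef(x)|\le H\sum_{Q\in\cT(x)}\theta_Q(x).
\]
Moreover, if $0<r\le L$, then an interval of measure at most $3L$ meets at most $10N(L/r)^{\log N/\log H}$ intervals $Q\in\cT(x)$ with $r\le\nu(Q)\le L$.
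\end{lemma}

\begin{proof}
Put $I$ in $\cT(x)$. Whenever $Q\in\cT(x)$, add the $N$ children of $Q$ for which $|E(f\chi_J)(x)|$ is largest. The other children contribute at most $H\theta_Q(x)$ to $E(f\chi_Q)(x)$. The members of $\cT(x)$ of generation $l$ have total measure $(N/H)^l\nu(I)$, which tends to $0$. The first claim follows.

For the second, consider the generation whose intervals have measure in $[L,HL)$, or $I$ itself if $\nu(I)<L$. At most five of its members meet the given interval. Each of them has at most $N^l$ descendants in $\cT(x)$ at depth $l$, and only depths $l\le1+\log(L/r)/\log H$ are relevant. Sum over $l$.
\end{proof}

\subsection*{\it Choice of parameters}
By \eqref{exps} we can choose $\kappa\in[0,d-1]$ such that
\[
\delta_1=\beta-d-\kappa>0,\qquad \delta_2=q-\beta-d+\kappa>0 .
\]
Fix $B\ge1$ with $B\delta_1\ge2d+1$ and $B\delta_2\ge2d+1+\delta_1$, and put $B_1=(2d+1)(B+2)$. Next fix $B_2\ge B$ with
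\[
(\beta-d)B_2\ge(N+1)B_1+d+1,
\]
and set $L_k=2^{B_2k}$. Finally fix $H$ so large that $(1+B_2)\log N\le\frac12\log H$. From now on implicit constants may depend on $H$. A large integer $k_0$ will be chosen at the end.

\subsection*{\it Exceptional sets}
For $H$-adic $Q$ let $m_Q=\nu(\Omega\cap Q)$ and
\[
X_Q^k=\{x:\theta_Q(x)\ge2^{-k}\}.
\]
This set is empty unless $m_Q\ge2^{-k}$. Applying (R2) to each choice of $N$ children, we see that
\begin{equation}\label{cover}
X_Q^k\text{ is covered by }O\big(2^{2dk}\nu(Q)^dm_Q^d\big)\text{ translates of boxes }T_J,
\end{equation}
where the intervals $J$ are children of $Q$. By \eqref{knapp} and the inequality $m_Q\le\min(\nu(Q),m)$,
\[
\mu(X_Q^k)\lesssim2^{2dk}\nu(Q)^{d-\beta}m_Q^d\le2^{2dk}\nu(Q)^{-\delta_1}m^{d-1-\kappa}m_Q .
\]
The numbers $m_Q$ add up to $m$ in each generation. Summing over the generations gives, for every $L>0$,
\begin{equation}\label{single}
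\mu\Big(\bigcup_{\nu(Q)\ge L}X_Q^k\Big)\lesssim2^{2dk}L^{-\delta_1}m^{q-\beta-\delta_2}.
\end{equation}

Call $k>k_0$ \emph{critical} if $m<2^{Bk}$. For critical $k$, let $U_k$ be the union of the sets $X_Q^k$ with $\nu(Q)\ge2^{Bk}$. For the other $k\ge k_0$, let $U_k$ be the union of all the sets $X_Q^k$. Apply \eqref{single} with $L=2^{Bk}$ in the first case and $L=2^{-k}$ in the second. By the choice of $B$,
\begin{equation}\label{Uk}
\mu(U_{k_0})\lesssim2^{(2d+\delta_1)k_0}m^{q-\beta},\qquad
\mu(U_k)\lesssim2^{-k}m^{q-\beta}\quad(k>k_0).
\end{equation}

For critical $k$, let $\cQ_k$ be the collection of $H$-adic $Q$ with $\nu(Q)<2^{Bk}$ and $m_Q\ge2^{-k}$. Let $V_k$ be the set of points which belong to $X_Q^k$ for $N+1$ intervals $Q\in\cQ_k$ with mutual distances at least $L_k$.

The collection $\cQ_k$ involves $O(k)$ generations, and has at most $2^km\le2^{(B+1)k}$ members in each. So by \eqref{cover}, $O(2^{B_1k})$ boxes in total cover all the sets $X_Q^k$, $Q\in\cQ_k$. Hence $V_k$ is covered by $O(2^{(N+1)B_1k})$ intersections of the kind in Lemma \ref{inter}, with $r=2^{-k}/H$ and $L=L_k$. By the choice of $B_2$,
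\begin{equation}\label{Vk}
\mu(V_k)\lesssim2^{(N+1)B_1k}\,2^{dk}L_k^{d-\beta}\le2^{-k}.
\end{equation}

\subsection*{\it Proof of Proposition \ref{reg}}
By \eqref{Uk} and \eqref{Vk}, it suffices to choose $k_0$, independently of $f$ and $\mu$, so that $|Ef(x)|\le1$ whenever $x$ lies in none of the sets $U_k$ and $V_k$.

Fix such an $x$. Since $x\notin U_{k_0}$, we have $\theta_Q(x)<2^{-k_0}$ for all $Q$. For $k>k_0$ let $n_k$ be the number of $Q\in\cT(x)$ with $2^{-k}\le\theta_Q(x)<2^{1-k}$. If $k$ is not critical, then $n_k=0$ because $x\notin U_k$.

If $k$ is critical, these intervals belong to $\cQ_k$. Since $x\notin V_k$, a maximal subfamily with mutual distances at least $L_k$ has at most $N$ members. So each of the intervals meets one of $N$ fixed intervals of measure at most $3L_k$. Lemma \ref{tree} and the choice of $H$ give
\[
n_k\le10N^2(2^kL_k)^{\log N/\log H}\le10N^22^{k/2}.
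\]
Consequently
\[
|Ef(x)|\le H\sum_{k>k_0}2^{1-k}n_k\le20HN^2\sum_{k>k_0}2^{-k/2},
\]
which is at most $1$ when $k_0$ is large. \qed

\section{Proof of Theorem \ref{main}; definable curves}

We use the following facts from \cite{vdD}. The members of a definable family of sets have a bounded number of connected components. Boundaries of definable sets have lower dimension. A definable map is $C^1$ off a definable set of lower dimension. A definable family of nonempty sets has a definable choice function. These facts hold uniformly in parameters. Linear changes of coordinates, constant multiples of $w$ and endpoints of intervals are counted among the parameters.

We also use an observation which underlies Vitushkin's covering estimates (see \cite{YC}). For another use of o-minimality in estimating oscillatory integrals, see \cite{BGZZ}.

\begin{lemma}\label{face}
If a closed rectangular box meets a set $Z$, then it has a face $F$, with affine hull $\Pi$, such that a connected component of $Z\cap\Pi$ lies in the relative interior of $F$.
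\end{lemma}

\begin{proof}
Take a face of least dimension which meets $Z$, the box itself being allowed. Its relative boundary misses $Z$.
\end{proof}

\subsection*{\it Reductions}
After a bounded number of points is removed, $I$ splits into open intervals on which $\gamma$ is $C^1$ and $w$ is continuous and either zero or positive. Let $W(t)$ be the span of $\gamma'((t-\epsilon,t+\epsilon))$ for small $\epsilon$. Subdividing further, we may assume that $\dim W(t)$ is constant on each piece. Since $W(t')\subset W(t)$ for $t'$ near $t$, the space $W=W(t)$ is then constant as well.

It suffices to show that $(\gamma,w)$ is regular, with uniform constants, on each compact subinterval of a piece on which $w>0$. Condition (R1) is the uniform bound on the number of components, so it remains to prove (R2).

Both $|Ef(x)|$ and membership of $x$ in $T_J$ depend only on the projection of $x$ to $W$. The case $W=\{0\}$ is trivial, and otherwise we identify $W$ with $\R^n$, $1\le n\le d$. Put $v=\gamma'/w$. The values of $v$ on any subinterval span $\R^n$.

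\subsection*{\it Transversal intervals}

\begin{lemma}\label{trans}
If $N$ is large enough, depending only on the family, then any $N$ children of an interval include disjoint intervals $J_0,\dots,J_n$ with the following property. For all $t_i\in J_i$, the vectors $v(t_1),\dots,v(t_n)$ are linearly independent, and
\[
v(t_0)=\sum_{i=1}^nb_iv(t_i)\quad\text{with }|b_i|\le1 .
\]
\end{lemma}

\begin{proof}
Let $\Delta_i(t_0,\dots,t_n)$ be the determinant of the vectors $v(t_l)$, $l\ne i$. Let $Z$ be the union of the boundaries of the sets on which one of the functions $\Delta_i$ or $|\Delta_i|-|\Delta_l|$ is positive or negative. This is a definable set of measure zero.

Keep $M\ge N/2$ pairwise disjoint children, and consider the $M(M-1)\cdots(M-n)$ boxes formed from $n+1$ distinct ones. Enlarging the intervals slightly, we may assume that no vertex of these boxes lies in $Z$. Their faces of positive dimension have $O(M^n)$ affine hulls, and each of these meets $Z$ in $O(1)$ components. By Lemma \ref{face}, only $O(M^n)$ of the boxes meet $Z$.

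So for large $M$ some box misses $Z$. On it each of our functions has constant sign. No $\Delta_i$ vanishes identically there, because $v$ spans $\R^n$ on every interval. Relabel so that $|\Delta_0|$ is the largest, and apply Cramer's rule.
\end{proof}

\subsection*{\it The $n$-linear estimate}
Take $J_0,\dots,J_n\in\cJ$ as in Lemma \ref{trans}, and normalize $w$ so that $\nu(J_i)=1$. By John's theorem we may choose coordinates in which $B(0,1)\subset K_{J_0}\subset B(0,\sqrt n)$. Then $T_{J_0}$ contains a ball of radius $1/\sqrt n$.

For $\mbt\in J_1\times\dots\times J_n$ let
\[
\Gamma(\mbt)=\sum_{i=1}^n\gamma(t_i),\qquad V(\mbt)=(v(t_1),\dots,v(t_n)).
\]
As in Steinig's argument \cite{Ste}, $\Gamma$ is injective. Indeed, $\Gamma(\mbt)-\Gamma(\mbt')$ is a linear combination of averages of $v$ over subintervals of the $J_i$, and these averages are independent because $\det V$ has constant sign.

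A chord of $\gamma(J_0)$ is the integral of $v\,d\nu$ over a set of measure at most $1$. So Lemma \ref{trans} gives $K_{J_0}\subset V[-1,1]^n$, whence $\|V^{-1}\|\lesssim1$. By Jacobi's identity for complementary minors,
\begin{equation}\label{minor}
|\det V_{S,S'}|\lesssim|\det V|
\end{equation}
for every square submatrix $V_{S,S'}$. This includes the empty one, whose determinant is $1$. Define $\phi(\Gamma(\mbt))=|\det V(\mbt)|^{-1}$, and $\phi=0$ off the image of $\Gamma$.

\begin{lemma}\label{amalgam}
There is a grid of closed unit cubes $P$ such that $\sum_P\sup_P\phi\lesssim1$.
\end{lemma}

\begin{proof}
For $S\subset\{1,\dots,n\}$ and $\zeta\in\R^S$, let $\phi_S(\zeta)=\sup\{\phi(\xi):\xi_S=\zeta\}$, where $\xi_S=(\xi_i)_{i\in S}$. Consider the grid with vertices $\xi^0+\mathbb Z^n$. Lemma \ref{face}, applied to the definable sets $\{\phi>\lambda\}$, gives
\[
\#\{P:\sup_P\phi>\lambda\}\lesssim\sum_S\#\{\zeta\in\xi^0_S+\mathbb Z^S:\phi_S(\zeta)>\lambda\}.
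\]
We integrate in $\lambda$ and average over $\xi^0\in[0,1]^n$. The term $S=\emptyset$ gives $\sup\phi$, which is $O(1)$ by \eqref{minor}. It remains to show that $\int\phi_S\lesssim1$ for $S\ne\emptyset$.

On the set where $\phi_S>0$, choose definably a point $\mbt(\zeta)$ with
\[
\Gamma(\mbt(\zeta))_S=\zeta,\qquad \phi(\Gamma(\mbt(\zeta)))=\phi_S(\zeta).
\]
This map is $C^1$ off a closed null set. Let $u_i(\zeta)$ be the value at $t_i(\zeta)$ of a primitive of $w$. Differentiating the first identity and using the Cauchy--Binet formula, we obtain
\[
1=\sum_{|S'|=|S|}\det V_{S,S'}\,\det\frac{\partial u_{S'}}{\partial\zeta}.
\]
Hence, by \eqref{minor},
\[
\phi_S(\zeta)\lesssim\sum_{S'}\Big|\det\frac{\partial u_{S'}}{\partial\zeta}\Big|.
\]
The fibers of $\zeta\mapsto u_{S'}$ are those of the definable map $\zeta\mapsto\mbt_{S'}$, so each of them has $O(1)$ isolated points. Also $u_{S'}$ takes its values in a unit cube. By the area formula each term on the right has integral $O(1)$.
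\end{proof}

We recall the Plancherel--P\'olya inequality. If $g$ is supported in a ball of radius $O(1)$ and the points $x_l$ are $c$-separated, then
\begin{equation}\label{PP}
\sum_l|\widehat g(x_l)|^2\lesssim_c\|g\|_2^2 .
\end{equation}

Let $F(\mbt)=\prod_{i=1}^nf(t_i)$. Then $\prod_{i=1}^nE(f\chi_{J_i})$ is the Fourier transform of the function $G=(F\circ\Gamma^{-1})\phi$, and
\[
\|G\|_{L^2(P)}^2\le\sup_P\phi\int_{\Gamma^{-1}(P)}|F|^2d\nu^n .
\]
Let $\{x_l\}$ be a maximal $1/\sqrt n$-separated subset of the set in (R2). By \eqref{PP}, the Cauchy--Schwarz inequality and Lemma \ref{amalgam},
\[
\theta^n(\#\{x_l\})^{1/2}\lesssim\sum_P\|G\|_{L^2(P)}\lesssim\|F\|_{L^2(d\nu^n)}\le\|f\|_{L^2(Q,d\nu)}^n .
\]
The boxes $x_l+T_{J_0}$ cover the set. If it is nonempty, then $\theta\le\|f\|_{L^2(Q,d\nu)}$, so we may replace $n$ by $d$ in the bound for their number. This proves (R2), and with it Theorem \ref{main}(b). \qed

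\section{Proof of Theorem \ref{main}; finite type curves}

\subsection*{\it Normalization of curves}
By Taylor's theorem and compactness (see \cite[Lemma 3.1]{HL}), $I$ is a finite union of intervals on each of which, after affine changes of $t$ and $x$,
\[
\gamma(t)=(t^{a_1}\varphi_1(t),\dots,t^{a_d}\varphi_d(t)),\qquad0\le t\le\delta .
\]
Here $1\le a_1<\dots<a_d$ are integers, the $\varphi_i$ are smooth with $\varphi_i(0)\ne0$, and $\delta$ may be taken small. It suffices to consider one such interval.

Let $e_1,\dots,e_k$ be distinct real numbers, and let $\psi_i$ be smooth with $\psi_i(0)\ne0$. The Wronskian of the functions $t^{e_i}\psi_i$ equals
\[
t^{\sum e_i-k(k-1)/2}(c+O(t)),\qquad c\ne0 .
\]
So by the generalized Rolle theorem \cite{Po}, for small $\delta$ a nontrivial linear combination of these functions has at most $k-1$ zeros in $(0,\delta]$. In particular $|\tau|\sim t^{\sum a_i-D}$, and the vectors $\gamma'(t_1),\dots,\gamma'(t_d)$ are independent for distinct $t_i>0$.

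Thus $w\sim t^b$ for some $b\ge0$. We may replace $w$ by a comparable weight. We take $w=|\gamma_i'|$ if $b=a_i-1$ for some $i$, and $w=t^b$ otherwise. Then each function $z\cdot\gamma'\pm w$ either vanishes identically or has at most $d$ zeros in $(0,\delta]$. Hence (R1) holds with $N=2d+1$ on compact subintervals of $(0,\delta]$.

For $Q=[\rho-\ell,\rho]\subset[0,\delta]$ and $0\le s\le1$, put
\[
M_Q=(\ell\gamma'(\rho),\dots,\ell^d\gamma^{(d)}(\rho)),\qquad
\gamma_Q(s)=M_Q^{-1}\big(\gamma(\rho-\ell s)-\gamma(\rho)\big).
\]
The same curve $\gamma_Q$ results if we start from the curve $r\mapsto(r^{a_i}\varphi_i(\rho r))_i$ and the interval $[1-h,1]$, where $h=\ell/\rho$. So $(\rho,h)\mapsto\gamma_Q\in C^1[0,1]$ extends continuously to $[0,\delta]\times[0,1]$. At $h=0$ we get the curve $((-s)^i/i!)_i$, and at $\rho=0<h$ an affine image of a monomial curve.

For all these curves, $\det(\gamma_Q'(s_1),\dots,\gamma_Q'(s_d))\ne0$ whenever the $s_i\in[0,1)$ are distinct. By compactness, this determinant is bounded away from zero uniformly in $Q$ when the $s_i$ stay separated from each other and from $1$. Also
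\begin{equation}\label{hull}
cM_QB(0,1)\subset K_Q\subset CM_QB(0,1).
\end{equation}

\subsection*{\it Proof of {\rm(R2)}}
For any $w\sim t^b$ we have $\nu(Q)\sim\ell\rho^b$, and each child of $Q$ has length $\gtrsim_H\ell$. Among $2d+1$ children we can choose $J_1,\dots,J_d$ which are pairwise nonadjacent and different from the leftmost child.

Use the coordinates in which the curve is $\gamma_Q$. On the product of the corresponding $s$-intervals, the map $\sum_i\gamma_Q(s_i)$ is bounded and its Jacobian has modulus $\gtrsim_H1$. It is injective there by the argument of Section 3. Hence $|\prod_iE(f\chi_{J_i})|=|\widehat G|$, where $G$ is supported in a fixed ball and
\[
\|G\|_2^2\lesssim_H\prod_{i=1}^d\ell\int_{J_i}|f|^2w^2dt\lesssim\nu(Q)^d\|f\|_{L^2(Q,d\nu)}^{2d}.
\]
By \eqref{hull}, in these coordinates $T_Q$ contains a ball of fixed radius, and $T_Q\subset T_{J_1}$. So (R2) follows from \eqref{PP}. Proposition \ref{reg} now gives Theorem \ref{main}(a). \qed

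\section{Proofs of Theorems \ref{line} and \ref{poly}}

Let $\beta=\beta(\alpha)$. Since $\alpha>1$ we have $\beta>d$, so the exponents in \eqref{range} satisfy \eqref{exps}. It therefore suffices to verify \eqref{knapp} up to a constant.

Let $Z$ be a symmetric convex body whose John ellipsoid has semiaxes $r_1\le\dots\le r_d$. Cover $Z$ by cubes of side $r_{j+1}$, where $j$ is the integer part of $d-\alpha$. Then \eqref{ball} gives
\begin{equation}\label{body}
\mu(y+Z)\lesssim\prod_{i=1}^dr_i^{c_i}.
\end{equation}
Let $s_1(J)\ge\dots\ge s_d(J)$ be the semiaxes for $K_J$, and put $\Lambda(J)=\prod_is_i(J)^{c_i}$. Then $\mu(y+T_J)\lesssim\Lambda(J)^{-1}$. So we have to show that
\begin{equation}\label{goal}
\nu(J)^\beta\lesssim\Lambda(J).
\end{equation}

\subsection*{\it Proof of Theorem \ref{line} on the critical line}
We work on one of the intervals of Section 4. By \eqref{hull}, the numbers $s_i(Q)$ are comparable to the singular values of $M_Q$. Hence $s_i(Q)\lesssim\ell^i$ and $\prod_is_i(Q)\sim\ell^D|\tau(\rho)|$. Since $c_i\le1$,
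\[
\Lambda(Q)\sim\ell^D|\tau(\rho)|\prod_is_i(Q)^{c_i-1}\gtrsim\ell^\beta|\tau(\rho)|\sim\nu(Q)^\beta .
\]
This is \eqref{goal}, and Theorem \ref{main}(a) applies. \qed

\subsection*{\it The endpoint}
Now let $\tau\ne0$ and $\alpha>2$, so that $d\ge3$ and $\beta+1>2d$. We may assume that $w=1$ and that $I$ is a short interval as in Section 4. For measures satisfying \eqref{ball} there is a substitute for Lemma \ref{inter} which needs only two boxes.

\begin{lemma}\label{pair}
If $J,J'$ have length at least $\ell$ and $\dist(J,J')=g\ge\ell$, then
\[
\mu\big((y+T_J)\cap(y'+T_{J'})\big)\lesssim(\ell/g)^2\ell^{-\beta}.
\]
\end{lemma}

\begin{proof}
Shrinking the intervals, we may assume that both have length $\ell$. Let $t,t'$ be their right endpoints, so that $|t-t'|\sim g$. Use the coordinates $x_i=x\cdot\gamma^{(i)}(t)$. The intersection lies in a translate of $Z=2(T_J\cap T_{J'})$. By \eqref{hull}, every $x\in Z$ satisfies $|x_i|\lesssim\ell^{-i}$ and $|x\cdot\gamma'(t')|\lesssim\ell^{-1}$.

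Let $2\le k\le d$, and suppose that $x\in Z$ has $x_i=0$ for $i>k$. Expanding $x\cdot\gamma'(t')$ about $t$ gives
\[
|x_k|g^{k-1}\lesssim\ell^{1-k}g^{k-2}+|x|g^d .
\]
Since $|x|\lesssim|x_k|+\ell^{1-k}$ and $g$ is small, it follows that $|x|\lesssim\ell^{1-k}/g$.

By the min-max principle, the semiaxes of $Z$ satisfy $r_1\lesssim\ell^{-1}$ and $r_k\lesssim(\ell/g)\ell^{-k}$ for $k\ge2$. As $c_{d-1}=c_d=1$, the lemma follows from \eqref{body}.
\end{proof}

We now repeat the proof of \eqref{rwt} with $q=\beta+1$, after the same normalization $\lambda=1$. Take $\kappa=d-1$, so that $\delta_1>0$ and $\delta_2=0$. Require of $B\ge1$ only that $B\delta_1\ge2d+1$, and put $B_2=4B_1+\beta+1$. Declare every $k>k_0$ critical. Then \eqref{Uk} and the final pointwise argument are unchanged, and only $\mu(V_k)$ has to be estimated again.

The collection $\cQ_k$ has $O(2^{B_1k}m)$ members. For $g\ge L_k$, each of them lies within distance $2g$ of $O(2^{B_1k}g)$ others. By \eqref{cover}, each $X_Q^k$ with $Q\in\cQ_k$ is covered by $O(2^{B_1k})$ boxes. By Lemma \ref{pair}, two such boxes whose intervals are at distance at least $g$ intersect in a set of measure $O(2^{\beta k}g^{-2})$. Summing over $g=2^lL_k$, $l\ge0$, we get
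\[
\mu(V_k)\lesssim2^{(4B_1+\beta)k}L_k^{-1}m=2^{-k}m .
\]
This proves \eqref{rwt} for $q=\beta+1$ and completes the proof of Theorem \ref{line}. \qed

\subsection*{\it Proof of Theorem \ref{poly}}
The pairs $(\gamma,w_\alpha)$ form a definable family. By Theorem \ref{main}(b), it suffices to prove \eqref{goal} with a constant depending only on $d,n,\alpha$. We may assume that $\tau\not\equiv0$. We claim that
\begin{equation}\label{vol}
s_1(J)\cdots s_k(J)\sim|J|^{k(k+1)/2}\sup_J\omega_k .
\end{equation}

For $k=d$ the two sides transform in the same way under affine changes of $t$ and $x$. So we may assume that $J=[0,1]$, $\gamma(0)=0$ and $B(0,1)\subset K_J\subset B(0,\sqrt d)$. Such polynomial curves form a compact set, and none of them has $\tau\equiv0$. This gives \eqref{vol} for $k=d$. For $k<d$, apply this case to the projections of $\gamma$ on the coordinate $k$-planes, and take the maximum.

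Let $Z$ be the set of real parts of the complex zeros of the polynomial $\omega_j^2\omega_{j+1}^2$. Suppose that $|J'|\le\dist(J',Z)$. Then $\omega_j$ and $\omega_{j+1}$ are each comparable to a constant on $J'$. We have
\[
\Lambda=\frac{s_1\cdots s_d}{(s_1\cdots s_j)^{1-\vartheta}(s_1\cdots s_{j+1})^{\vartheta}},
\]
so \eqref{vol} yields $\nu(J')^\beta\lesssim\Lambda(J')$.

For a general $J$, a Whitney decomposition splits $J\setminus Z$ into such intervals $J'$, with $O(1)$ of each dyadic length. Markov's inequality for polynomials gives $K_{J'}\subset C(|J'|/|J|)K_J$. Since $\sum_ic_i=\alpha$, it follows that $\Lambda(J')\lesssim(|J'|/|J|)^\alpha\Lambda(J)$. Therefore
\[
\nu(J)\lesssim\Lambda(J)^{1/\beta}\sum_{J'}(|J'|/|J|)^{\alpha/\beta}\lesssim\Lambda(J)^{1/\beta},
\]
which is \eqref{goal}. \qed

\appendix

\section{Necessity of the Knapp condition and of $p<q$}

Let $f=e^{-iy\cdot\gamma}\chi_J$. If $x\in y+T_J$, the phase $(x-y)\cdot\gamma$ varies by at most $1$ on $J$. So $|Ef(x)|\ge\nu(J)\cos1\ge\nu(J)/2$. Since $\|f\|_{L^p(d\nu)}=\nu(J)^{1/p}$, this gives $\cK\le2\|E\|$.

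Theorem \ref{main} does not extend to $p=q$. Take the moment curve on $[0,1]$, $w=1$, Lebesgue measure $\mu$, and $p=q=D+1$. Then $|T_J|\sim|J|^{-D}$, so $\cK<\infty$. On the other hand $E1\notin L^{D+1}(\R^d)$ by \cite{ACK}.

\end{document}
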